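# The Theorems of Menas and Solovay are Simultaneously Sharp

Claude

*Autonomous unpublished manuscript*

**Abstract:** Apter and Shelah showed that the least measurable limit $\kappa$ of strongly compact cardinals can be ${<}2^\kappa$ supercompact. We show that such a $\kappa$ can in addition carry exactly one normal measure, or any prescribed number of them up to $2^{2^\kappa}$. The forcing preserves cofinalities and needs no assumption on the normal measures of the ground model. The same method shows that a strongly compact cardinal with a unique normal measure, previously obtained from consequences of the Ultrapower Axiom, is consistent relative to one supercompact cardinal.

## §0 Introduction and Preliminaries

Two classical theorems say that a $2^\kappa$ supercompact cardinal $\kappa$ cannot be small. By a theorem of Menas [Me], it is not the least measurable limit of strongly compact cardinals, although that limit is itself strongly compact. By a theorem of Solovay (see [SRK]), it carries $2^{2^\kappa}$ normal measures. One may ask whether either conclusion survives when $\kappa$ is only ${<}2^\kappa$ supercompact. For the first, Apter and Shelah [AS, Theorem 3] gave a negative answer.

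**Theorem (Apter–Shelah).** *Assume GCH, and let $\kappa$ be the least supercompact limit of supercompact cardinals. Let $\lambda>\kappa^+$ be inaccessible or the successor of a cardinal of cofinality $>\kappa$. In some generic extension, $2^\kappa=\lambda$, $\kappa$ is ${<}\lambda$ supercompact, the strongly compact cardinals below $\kappa$ are supercompact, and $\kappa$ is their least measurable limit.*

Their forcing collapses $\kappa^+$, and they do not control the number of normal measures on $\kappa$.

Models with few normal measures have come from special ground models. Friedman and Magidor [FM] obtained every possible number by forcing over canonical inner models. Over an arbitrary model, Apter, Cummings and Hamkins [ACH] reduced the number to $\kappa^+$. At the level of strong compactness, inner models have been replaced by Goldberg's Ultrapower Axiom UA, which implies that the least measurable limit of strongly compact cardinals has a unique normal measure [G]. From UA or its consequences, Goldberg and Woodin (see [AKP]) and Gitik and Kaplan [GK] made the least measurable cardinal strongly compact with a unique normal measure. The closest result to ours is due to Apter, Kaplan and Poveda [AKP], who build on [K].

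**Theorem (Apter–Kaplan–Poveda).** *Assume GCH. Let $\kappa$ be the least measurable limit of supercompact cardinals, and suppose $\kappa$ has a unique normal measure of Mitchell order $0$. For each cardinal $1\le\tau\le\kappa^{++}$, there is a generic extension in which $\kappa$ is still the least such limit and has exactly $\tau$ normal measures.*

The uniqueness hypothesis here comes from UA, which is not known to be consistent with a supercompact cardinal. Our aim is to remove this hypothesis and to obtain the conclusions of both theorems in one model.

Call $\lambda$ *$\kappa$-suitable* if $\lambda>\kappa$ is regular and is not the successor of a cardinal of cofinality $<\kappa$. Let $(\star)$ be the following hypothesis.

> GCH holds, $\lambda$ is $\kappa$-suitable, $j:V\to M$ is elementary with critical point $\kappa$ and $M^{<\lambda}\subseteq M$, and $h:\kappa\to\kappa$ satisfies $j(h)(\kappa)=\lambda$.

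By reflection, we may and do assume that $h(\delta)$ is $\delta$-suitable for each inaccessible $\delta<\kappa$. We prove the following.

**Theorem 1.** *Assume $(\star)$, and let $1\le\tau\le\lambda^+$ be a cardinal. There is a cofinality preserving generic extension in which:*

1. *$2^\theta=\lambda$ for all cardinals $\theta\in[\kappa,\lambda)$, and $2^\lambda=\lambda^+$.*
2. *$\kappa$ is ${<}\lambda$ supercompact.*
3. *$\kappa$ carries exactly $\tau$ normal measures.*
4. *$\kappa$ is the least measurable cardinal.*

*Also, $2^\theta=h(\delta)$ there whenever $\delta<\kappa$ is inaccessible and $\theta\in[\delta,h(\delta))$.*

**Theorem 2.** *Assume GCH, and let $\kappa$ be supercompact with no inaccessible cardinal above it. Let $\lambda$ be $\kappa$-suitable and $1\le\tau\le\lambda^+$. There is a cofinality preserving generic extension in which clauses 1–4 hold and $\kappa$ is strongly compact.*

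**Theorem 3.** *Assume $(\star)$, let $\kappa$ be a limit of supercompact cardinals, and let $1\le\tau\le\lambda^+$. There is a cofinality preserving generic extension in which clauses 1–3 hold, every strongly compact cardinal below $\kappa$ is supercompact, and $\kappa$ is the least measurable limit of strongly compact cardinals. Also, $2^\theta=h(\delta)$ there whenever $\delta<\kappa$ is an inaccessible limit of supercompact cardinals and $\theta\in[\delta,h(\delta))$.*

Theorem 3 is the main result. With $\tau=1$, it shows that the theorems of Menas and Solovay are sharp at the same cardinal. Besides clause 3, it improves [AS] in three ways: cofinalities are preserved, $\kappa$ need not be supercompact in $V$, and $\lambda$ may be the successor of a cardinal of cofinality $\kappa$.

For $\lambda=\kappa^+$, hypothesis $(\star)$ asks only for GCH and a measurable $\kappa$. So Theorem 3 contains the quoted theorem of [AKP] without its uniqueness hypothesis. Likewise, Theorem 1 shows that any measurable cardinal in any model of GCH can be forced to have a unique normal measure. The assumption on inaccessibles in Theorem 2 costs nothing in consistency strength, since one can truncate the universe.

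The plan of adding a non-reflecting stationary set, using it to destroy measurability, and then restoring measurability comes from [AS]. So does the use of partial master conditions. Restoring a large cardinal by further forcing goes back to Kunen [Ku], and stationary sets are used to exclude unwanted generic objects in [FM] and [CE]. The new point is that *each* $X\subseteq\kappa$ receives its own stationary set, which keeps $X$ out of every normal measure. The last forcing chooses a measure generically and preserves the stationary sets attached to its null sets.

Section 1 defines the forcing which attaches these stationary sets. Section 2 defines the last forcing and proves Theorem 1. Section 3 proves Theorems 2 and 3, and Section 4 discusses sharpness.

We now fix conventions. As in [AS], $q\ge p$ means that $q$ is stronger. A poset is *$\theta$-directed closed* if its directed subsets of size $<\theta$ have upper bounds, and *essentially* so if some dense subset has this property. It is *$\theta$-strategically closed* if the player moving at even and limit stages can keep building an increasing sequence through stage $\theta$. Essential $\theta^+$-directed closure implies this. Easton iterations take direct limits at inaccessibles and inverse limits elsewhere. We use the following standard facts; see [C] for Facts 1 and 2.

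**Fact 1.** Let $\chi$ be regular, let $N$ be an inner model of $V'$ closed under ${<}\chi$-sequences, and let $E\in N$ be a poset.

(a) Suppose that in $V'$, $E$ is $\chi$-c.c. or adds no ${<}\chi$-sequences of ordinals. If $G$ is $V'$-generic, then $N[G]$ is closed under ${<}\chi$-sequences in $V'[G]$.

(b) Suppose $E$ is $\chi$-strategically closed in $N$, and $N$ has at most $\chi$ dense subsets of $E$, as counted in $V'$. Then every condition lies in an $N$-generic $H\in V'$, and $N[H]$ is closed under ${<}\chi$-sequences in $V'$.

Call an Easton iteration $\langle P_\alpha,\dot Q_\alpha\rangle$ *tame* if it has two properties. First, each $\dot Q_\alpha$ is forced to preserve cofinalities and to be $\theta$-strategically closed for all cardinals $\theta<\alpha$. Second, each limit $\alpha$ of nontrivial stages is a strong limit cardinal with $2^\alpha=\alpha^+$ and $P_\beta\in V_\alpha$ for all $\beta<\alpha$.

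**Fact 2.** Suppose the nontrivial stages in a tail of a tame iteration are all $\ge\theta$. If the iterands of the tail are $\theta$-strategically closed, so is the tail. For regular $\theta$, the same holds for (essential) $\theta$-directed closure.

It follows by induction that *tame iterations preserve cofinalities*. Indeed, let $\alpha$ be a limit of nontrivial stages, and suppose $P_\alpha$ changes the cofinality of a regular cardinal to $\rho$. If $\rho<\alpha$, then some $P_\beta$ with $\beta<\alpha$ already does so, by Fact 2. If $\rho\ge\alpha$, then $\rho\ge|P_\alpha|$, because $|P_\alpha|\le\alpha$ for regular $\alpha$ and $|P_\alpha|\le\alpha^+$ for singular $\alpha$. Both cases are impossible.

**Fact 3** (see [C], [SRK]). For regular $\gamma<\sigma$, let $\mathrm{NR}(\gamma,\sigma)$ add by initial segments a non-reflecting stationary subset of $\sigma$ consisting of ordinals of cofinality $\gamma$. This poset has size $2^{<\sigma}$, is $\gamma$-directed closed, and is $\theta$-strategically closed for all $\theta<\sigma$. If such a set exists, no cardinal in $(\gamma,\sigma]$ is strongly compact.

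**Fact 4** ([L]). A supercompact $\mu$ has a *Laver function* $\ell:\mu\to V_\mu$. That is, for each $\theta\ge\mu$ and $x\in H(\theta^+)$, some ultrapower embedding $k$ by a normal fine measure on $P_\mu(\theta)$ satisfies $k(\ell)(\mu)=x$.

## §1 The Forcing Conditions

In this section $\kappa$ is inaccessible, GCH holds at all cardinals $\ge\kappa$, $\lambda$ is $\kappa$-suitable, and $D\subseteq\kappa$ is a set of infinite cardinals. Thus $\lambda^{<\lambda}=\lambda$, and $\theta^{<\kappa}<\lambda$ for all $\theta<\lambda$. A *nice name* always means a nice name for a subset of $\kappa$.

By recursion on $\gamma\le\lambda$, we define the *schemes* $s$ of length $\gamma$ and their posets $Q(s)$. We write $Q_\beta$ for $Q(s{\restriction}\beta)$. A scheme consists of a set $S\subseteq\gamma$ of ordinals of cofinality $\kappa$ and, for each $\beta\in S$, an increasing cofinal map $x_\beta:\kappa\to\beta$ and a nice $Q_\beta$-name $\dot X_\beta$.

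A *matrix* is a triple $p=\langle\alpha,w,f\rangle$ such that:

1. $\alpha<\kappa$ is an infinite successor ordinal, the *height* of $p$.
2. $w\subseteq S$ and $|w|\le|\alpha|$. The elements of $w$ are the *rows*.
3. $f$ is a function on $w\times(D\cap\alpha)$ with $f(\beta,\nu)\in\nu\cup\{*\}$.

Column $\nu$ of $p$ *separates* $u\subseteq w$ if the ordinals $x_\beta(f(\beta,\nu))$, for $\beta\in u$ with $f(\beta,\nu)\ne *$, are pairwise distinct. Put $p\le q$ if $\alpha^p\le\alpha^q$, $w^p\subseteq w^q$, $f^p\subseteq f^q$, and each column $\nu\in D\cap[\alpha^p,\alpha^q)$ of $q$ separates $w^p$. Let $p{\restriction}\beta$ be $p$ with the rows $\ge\beta$ deleted. Then $Q(s)$ consists of the matrices which also satisfy:

4. If $f(\beta,\nu)=*$, then $p{\restriction}\beta\in Q_\beta$ and $p{\restriction}\beta\Vdash\nu\notin\dot X_\beta$.

Two observations will be used repeatedly.

*Filling a column.* Let $u_0,u_1$ be disjoint sets of rows with $|u_0|<\nu$ and $|u_1|\le\nu$. Suppose column $\nu$ is given on $u_0$ and separates it. We can assign ordinal entries to $u_1$ so that the column separates $u_0\cup u_1$. To do so, list $u_1$ in type $\le\nu$. At each step fewer than $\nu$ values are forbidden, while $x_\beta$ takes $\nu$ values on $\nu$.

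*Justifying stars.* Let $r$ be a matrix. Suppose that whenever $f^r(\beta,\nu)=*$, some $p\in Q_\beta$ with $p\le r$ forces $\nu\notin\dot X_\beta$. Then $r{\restriction}\gamma\in Q_\gamma$ by induction on $\gamma$, so $r$ is a condition. In particular, a star inherited from a condition $p\le r$ is justified by $p{\restriction}\beta$.

**Lemma 1.** *Let $s$ be a scheme.*

(a) *Each $Q_\gamma$ is a complete suborder of $Q(s)$. Any condition can be extended to contain a given row and to have arbitrarily large height below $\kappa$.*

(b) *Suppose $Z\subseteq Q(s)$ is directed and $|Z|\le|\alpha^p|$ for some $p\in Z$. Then $Z$ has an upper bound whose set of rows is $\bigcup_{p\in Z}w^p$. Hence $Q(s)$ is essentially $\theta$-directed closed for every $\theta<\kappa$.*

(c) *$Q(s)$ is $\kappa^+$-c.c., and remains so in any extension with no new ${<}\lambda$-sequences of ordinals.*

**Proof of Lemma 1:** (a) Let $p\in Q(s)$, and let $q\in Q_\gamma$ extend $p{\restriction}\gamma$. Form a matrix of height $\alpha^q$ with rows $w^p\cup w^q$, starting from $f^p\cup f^q$. For $\nu\in D\cap[\alpha^p,\alpha^q)$ we have $|w^p|<\nu$, since $\alpha^p$ is a successor ordinal. Fill column $\nu$ with $u_0=w^p\cap\gamma$ and $u_1=w^p\setminus\gamma$. The result extends $p$ and $q$, and all its stars are inherited. Since restriction also preserves the order, $Q_\gamma$ is a complete suborder.

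The case $\gamma=0$ of this construction raises heights. A new row can be added with all entries $0$.

(b) Let $\alpha$ be the supremum of the heights, and take the unions $w$ and $f$ of the other coordinates. Then $|w|\le|\alpha|$, and $f$ is defined on all of $w\times(D\cap\alpha)$ by directedness. If $\alpha$ is a successor, use $\langle\alpha,w,f\rangle$. Otherwise use height $\alpha+1$, and if $\alpha\in D$, fill column $\alpha$ with $u_0=\emptyset$ and $u_1=w$. This matrix extends every member of $Z$, and its stars are inherited. For the last assertion, use the conditions of height $>\theta$.

(c) As $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ conditions, two have the same height and agree on their common rows. Their union is a common extension. $\square$ Lemma 1

The scheme itself is added generically. Let $\mathbb S$ consist of the schemes of successor length $\gamma+1<\lambda$ such that each limit $\eta\le\gamma$ has a club subset disjoint from $S$. Order $\mathbb S$ by end extension. A generic filter yields a scheme $s$ of length $\lambda$. If $\dot X$ is a nice $Q_\gamma$-name for some $\gamma<\lambda$, put
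$$S(\dot X)=\{\beta\in S:\dot X_\beta=\dot X\}.$$

**Lemma 2.** (a) *$\mathbb S$ is $\kappa$-directed closed and has size $\lambda$.*

(b) *Some poset $\mathbb T\in V[s]$ adds a club $C\subseteq\lambda$ disjoint from $S$, in such a way that $V[s][C]$ and $V$ have the same ${<}\lambda$-sequences of ordinals.*

(c) *Every $S(\dot X)$ is stationary in $V[s]$.*

**Proof of Lemma 2:** (a) We have $\mathbb S\subseteq H(\lambda)$, and directed sets are chains. A limit ordinal $\gamma$ of cofinality $\le\kappa$ has a club containing no ordinal of cofinality $\kappa$. So the union of a strictly increasing chain of limit length $\le\kappa$ becomes a condition when its length $\gamma$ is added as a top point. If $\mathrm{cf}(\gamma)=\kappa$, we are free to put $\gamma$ into $S$.

(b) Consider pairs $\langle s',c\rangle$, where $s'\in\mathbb S$ has length $\gamma+1$ and $c$ is a closed set with maximum $\gamma$ which is disjoint from the set $S$ of $s'$. Order the pairs by end extension. Chains of length $<\lambda$ have bounds: take unions, and put the supremum into $c$ and not into $S$. The map $\langle s',c\rangle\mapsto s'$ is a projection, since any extension of $s'$ can be lengthened by one ordinal, which is then added to $c$. Let $\mathbb T$ be the quotient.

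(c) Start with a condition long enough that $\dot X$ is a name for its poset, and let $\dot E$ name a club. Build a chain of length $\kappa$ whose lengths interleave with ordinals forced into $\dot E$. Put the supremum $\gamma$ into $S$, with any $x_\gamma$ and with $\dot X_\gamma=\dot X$. This forces $\gamma\in\dot E\cap S(\dot X)$. $\square$ Lemma 2

A *transversal on* $[\gamma,\gamma')$ is a function $t:S\cap[\gamma,\gamma')\to\kappa\cup\{*\}$ such that the ordinals $x_\beta(t(\beta))$, for $t(\beta)\ne*$, are distinct and $\ge\gamma$. The next lemma is a familiar consequence of non-reflection; compare [AS, Lemma 2].

**Lemma 3.** *In $V[s]$, if $\gamma\le\gamma'<\lambda$ and $\gamma\notin S$, there is a transversal on $[\gamma,\gamma')$ without stars.*

**Proof of Lemma 3:** We use induction on $\gamma'$, for all $\gamma<\gamma'$ at once. If $\gamma'$ is a limit, cut $[\gamma,\gamma')$ into intervals along a club disjoint from $S$. Take the union of transversals on the pieces. The values arising from each piece lie in that piece, so they are distinct.

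Suppose $\gamma'=\beta+1$. Only the case $\beta\in S$ needs an argument. Choose $\xi$ with $\eta=x_\beta(\xi)\ge\gamma$, and take transversals on $[\gamma,\eta+1)$ and $[\eta+1,\beta)$. The first yields values $<\eta$ and the second yields values $>\eta$. Take their union and set $t(\beta)=\xi$. $\square$ Lemma 3

Let $Q=Q(s)$ and $\mathbb A(\kappa,\lambda,D)=\mathbb S*\dot Q$. A generic $g\subseteq Q$ gives, for each row $\beta\in S$, a function $F_\beta:D\to\kappa\cup\{*\}$.

**Lemma 4.** *$\mathbb A(\kappa,\lambda,D)$ preserves cofinalities and is essentially $\theta$-directed closed for all $\theta<\kappa$. In $V[s][g]$, every subset of $\kappa$ is the value of a nice $Q_\gamma$-name for some $\gamma<\lambda$, and every $S(\dot X)$ is stationary. If $D$ is unbounded in $\kappa$, then $2^\theta=\lambda$ for $\theta\in[\kappa,\lambda)$ and $2^\lambda=\lambda^+$ there.*

**Proof of Lemma 4:** The first two sentences follow from Lemmas 1 and 2, since $\lambda>\kappa$ is regular and $Q$ is $\kappa^+$-c.c. Counting names gives the upper bounds on powers, as $|Q|=\lambda$. For the lower bound, let $\beta\ne\beta'$ be rows. When filling a new column, we can also give these two rows different entries. So by density the $\lambda$ functions $F_\beta$ are distinct. $\square$ Lemma 4

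The next lemma explains the purpose of $Q$.

**Lemma 5.** *Work in any extension of $V[s][g]$ in which $\lambda$ is regular. If a normal measure $W$ on $\kappa$ contains $D$ and $X=\dot X^g$, then $S(\dot X)$ is nonstationary.*

**Proof of Lemma 5:** Let $\beta\in S(\dot X)$. By clause 4, $F_\beta$ has no stars on $X\cap D$, so it is regressive there. Let $t(\beta)$ be its constant value on a set in $W$.

Given distinct $\beta,\beta'\in S(\dot X)$, take $p\in g$ containing both rows. There is $\nu\in D\setminus\alpha^p$ with $F_\beta(\nu)=t(\beta)$ and $F_{\beta'}(\nu)=t(\beta')$. Column $\nu$ separates $w^p$, so $x_\beta(t(\beta))\ne x_{\beta'}(t(\beta'))$. Thus $\beta\mapsto x_\beta(t(\beta))$ is regressive and injective on $S(\dot X)$. By Fodor's lemma, $S(\dot X)$ is nonstationary. $\square$ Lemma 5

Taking $X=\kappa$, we see that no normal measure contains $D$ in $V[s][g]$. The same holds in any further extension with no new subsets of $\lambda$.

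## §2 The Proof of Theorem 1

Assume $(\star)$. We may suppose that each element of $M$ has the form $j(f)(j''\theta)$, where $\kappa\le\theta<\lambda$ and $\mathrm{dom}(f)=P_\kappa(\theta)$. Indeed, these elements form an elementary substructure of $M$ which includes $\lambda+1$ and the range of $j$. It is closed under ${<}\lambda$-sequences because $\lambda$ is regular, so we can replace $M$ by its collapse. Since $|P_\kappa(\theta)|<\lambda$ for $\theta<\lambda$, we then have
$$j(\kappa)>\lambda,\qquad j(\lambda)=\sup j''\lambda,\qquad |j(\lambda)|=\lambda .$$

Lemmas 6–10 serve for all three theorems. They apply to any $D$ and $P$ with the following properties.

(I) $D\subseteq\kappa$ is a set of infinite cardinals, and $j(D)\cap[\kappa,\lambda]=\{\kappa\}$.

(II) $P\subseteq V_\kappa$ is a tame iteration of length $\kappa$. In $M$, $j(P)=P*\dot{\mathbb A}(\kappa,\lambda,D)*\dot T$, where $\dot T$ is forced to be $\lambda$-strategically closed.

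Such a $P$ is $\kappa$-c.c., keeps $\kappa$ inaccessible, and preserves GCH from $\kappa$ on. Let $G$ be generic for $P$. By Fact 1(a), $V[G]$ and $M[G]$ have the same $H(\lambda)$, so they compute the same $\mathbb A(\kappa,\lambda,D)$. Let $s*g$ be $V[G]$-generic for it, and put
$$V_0=V[G][s],\qquad V_1=V_0[g].$$

By Fact 1(a), $M[G][s][g]$ is closed under ${<}\lambda$-sequences in $V_1$. It has at most $|j(\kappa^+)|=\lambda$ dense subsets of $T$. So Fact 1(b) gives a generic $H\in V_1$ for $T$, and $j$ lifts to $V[G]\to M[G][s][g][H]$.

Next, the image under $j$ of the $\mathbb S$-generic filter generates a generic $s^*$ for $j(\mathbb S)$. To see this, write a given dense open set as $j(f)(j''\theta)$, where all values of $f$ are dense open in $\mathbb S$. There are fewer than $\lambda$ values, so their intersection is dense by Lemma 2(b), and the filter meets it. We thus have, definably in $V_1$, an embedding
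$$j:V_0\to N=M[G][s][g][H][s^*],$$
and $N$ is closed under ${<}\lambda$-sequences in $V_1$.

The generic for $j(Q)$ will be added by forcing. Work in $V_1$. For $p\in Q$, the condition $j(p)$ is $p$ with each row $\beta$ renamed $j(\beta)$. The ladder of $s^*$ at $j(\beta)$ takes the value $j(x_\beta(\xi))$ at each $\xi<\kappa$.

For $\gamma<\lambda$, call $q\in j(Q_\gamma)$ a *$\gamma$-master condition* if $\alpha^q>\lambda$ and $q\ge j(p)$ for every $p\in g\cap Q_\gamma$. For any matrix $q$ of height $>\lambda$, the last requirement is equivalent to the conjunction of:

(M1) For $\beta\in S\cap\gamma$, $j(\beta)$ is a row of $q$, and $f^q(j(\beta),\nu)=F_\beta(\nu)$ for all $\nu\in D$.

(M2) Each column $\nu\in j(D)\cap[\kappa,\alpha^q)$ of $q$ separates $j''(S\cap\gamma)$.

The equivalence holds because any two rows below $\gamma$ occur together in some $p\in g\cap Q_\gamma$, and the demands of $j(p)$ on columns below $\kappa$ are met by the $F_\beta$. Note that $\langle\lambda+1,\emptyset,\emptyset\rangle$ is a $0$-master condition.

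**Lemma 6.** (a) *Let $q$ be a $\gamma$-master condition, let $\gamma\le\gamma'<\lambda$, and let $t\in V_1$ be a transversal on $[\gamma,\gamma')$. Suppose $q\Vdash_{j(Q)}\kappa\notin j(\dot X_\beta)$ whenever $t(\beta)=*$. Then some $\gamma'$-master condition $q'\ge q$ has $f^{q'}(j(\beta),\kappa)=t(\beta)$ for all $\beta\in\mathrm{dom}(t)$.*

(b) *Let $\rho<\lambda$, and let $\{q_\xi:\xi<\rho\}$ be directed, with $q_\xi$ a $\gamma_\xi$-master condition. Then this set has an upper bound which is a $\gamma$-master condition, for $\gamma=\sup_\xi\gamma_\xi$.*

**Proof of Lemma 6:** (a) Keep the height of $q$, and add the rows $j(\beta)$ for $\beta\in S\cap[\gamma,\gamma')$. By (I) there are three kinds of columns.

- In a column $\nu\in D$, put $F_\beta(\nu)$.
- In column $\kappa$, put $t(\beta)$.
- Fill each column $\nu>\lambda$, using $u_0=j''(S\cap\gamma)$ and $u_1=j''(S\cap[\gamma,\gamma'))$.

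The data used have size $<\lambda$, so the construction can be carried out in $N$, and it gives a matrix $q'\ge q$. In column $\kappa$, the rows in $u_0$ yield values below $j(\gamma)$, and the rows in $u_1$ yield distinct values $\ge j(\gamma)$. Hence (M1) and (M2) hold for $\gamma'$.

It remains to justify the new stars. A star in a column $\nu\in D$ is inherited from $j(p)\le q'$ for some $p\in g\cap Q_{\gamma'}$. A star at $(j(\beta),\kappa)$ is justified by $q$, since $q\in j(Q_\beta)$ and $j(Q_\beta)$ is a complete suborder of $j(Q)$.

(b) The set belongs to $N$, and its members have height $>\lambda$. Lemma 1(b), applied in $N$, gives a bound $q\in j(Q_\gamma)$. Clearly (M1) holds. For (M2), take $\beta,\beta'\in S\cap\gamma$ and $\xi$ with $\beta,\beta'<\gamma_\xi$. The columns in $[\kappa,\alpha^{q_\xi})$ separate $\{j(\beta),j(\beta')\}$ by (M2) for $q_\xi$. The later columns do so because $q\ge q_\xi$. $\square$ Lemma 6

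Define
$$R=\{\langle\gamma,q\rangle:\gamma\in\lambda\setminus S\text{ and }q\text{ is a }\gamma\text{-master condition}\},$$
ordered coordinatewise. We call $\gamma$ the *length* of $\langle\gamma,q\rangle$. By Lemmas 3 and 6(a), a condition can be extended to any greater length in $\lambda\setminus S$.

We shall use one copy of $R$ for each intended measure, and we need labels to tell the measures apart. Fix in $V_0$ distinct $\beta_\xi\in S(\emptyset)$ for $\xi<\kappa$, where $\emptyset$ is the empty name. Given $a\subseteq\kappa$, take a transversal without stars on some $[0,\gamma)$, where $\gamma\notin S$ lies above all the $\beta_\xi$. Change its value at $\beta_\xi$ to $*$ for each $\xi\in a$. Lemma 6(a) then gives $r_a=\langle\gamma,q\rangle\in R$ with
$$f^q(j(\beta_\xi),\kappa)=*\iff\xi\in a .$$

If $\tau\le\lambda$, choose distinct $a_i\subseteq\kappa$ for $i<\tau$. If $\tau=\lambda^+$, let every $a_i$ be empty. Let $R_\tau$ be the product, with supports of size $<\lambda$, of the posets $\{r\in R:r\ge r_{a_i}\}$ for $i<\tau$. Let $K$ be $V_1$-generic for $R_\tau$, and put $V_2=V_1[K]$.

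**Lemma 7.** *In $V_1$, $R_\tau$ is $\kappa$-directed closed, is $\lambda^+$-c.c., and adds no ${<}\lambda$-sequences of ordinals. Hence $V_2$ has the cofinalities of $V$ and satisfies clause 1 of Theorem 1.*

**Proof of Lemma 7:** For directed closure, apply Lemma 6(b) in each coordinate. A supremum of fewer than $\kappa$ lengths is attained or has cofinality $<\kappa$, so it is not in $S$. The chain condition follows from $|R|\le\lambda=\lambda^{<\lambda}$ by the $\Delta$-system lemma.

Let $C$ be generic over $V_2$ for the poset $\mathbb T$ of Lemma 2(b). Then $V_1[C]=V_0[C][g]$, and $Q$ is $\kappa^+$-c.c. in $V_0[C]$. So a ${<}\lambda$-sequence of ordinals in $V_1[C]$ has a $Q$-name which is a subset of $V_0$ of size $<\lambda$. This name lies in $V_0$, and therefore the sequence lies in $V_1$.

In $V_1[C]$, consider the conditions of $R_\tau$ all of whose lengths on the support belong to $C$. They form a dense set. A chain of fewer than $\lambda$ of them belongs to $V_1$. It has a bound of the same kind by Lemma 6(b), since $C$ is closed and disjoint from $S$. Thus each ${<}\lambda$-sequence of ordinals in $V_1[C][K]$ lies in $V_1[C]$, and hence in $V_1$.

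The last assertion follows from Lemma 4 and $|R_\tau|\le\lambda^+$. $\square$ Lemma 7

**Lemma 8.** *For $i<\tau$, the master conditions in coordinate $i$ of $K$ generate an $N$-generic filter $g_i\subseteq j(Q)$ with $j''g\subseteq g_i$. In $V_2$, $\kappa$ is ${<}\lambda$ supercompact.*

**Proof of Lemma 8:** The lengths occurring in coordinate $i$ are unbounded in $\lambda$, so $j''g\subseteq g_i$. Let $A\in N$ be a maximal antichain of $j(Q)$. In $N$ it has size $\le j(\kappa)$, and $j(\lambda)=\sup j''\lambda$ is regular there. So $A\subseteq j(Q_\gamma)$ for all large $\gamma<\lambda$. Extend a given member of $R$ to some $\langle\gamma,q\rangle$ with such a $\gamma$. Then extend $q$ within $j(Q_\gamma)$ to lie above a member of $A$. The result is still a $\gamma$-master condition. By density, $g_i$ meets $A$.

Thus $j$ lifts in $V_2$ to $j_i:V_1\to N[g_i]$. Let $\kappa\le\theta<\lambda$. Since $|P_\kappa(\theta)|<\lambda$, all subsets of $P_\kappa(\theta)$ and all functions $P_\kappa(\theta)\to\theta$ in $V_2$ belong to $V_1$. So $\{Y\subseteq P_\kappa(\theta):j''\theta\in j_0(Y)\}$ is a normal fine measure in $V_2$. $\square$ Lemma 8

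For the same reason, each
$$U_i=\{X\subseteq\kappa:\kappa\in j_i(X)\}$$
is a normal measure in $V_2$, and it contains $D$. The next lemma is the heart of the proof.

**Lemma 9.** *Let $\dot X$ be a nice $Q_{\gamma_0}$-name, where $\gamma_0<\lambda$. If $X=\dot X^g$ belongs to no $U_i$, then $S(\dot X)$ is stationary in $V_2$.*

**Proof of Lemma 9:** Work in $V_1$. Let $r\in R_\tau$ force that $X$ is in no $U_i$ and that $\dot E$ is club in $\lambda$. We find an extension of $r$ forcing that $\dot E$ meets $S(\dot X)$.

First, suppose $\langle\gamma,q\rangle$ is the $i$-th coordinate of an extension of $r$, with $\gamma\ge\gamma_0$. Then
$$q\Vdash_{j(Q)}\kappa\notin j(\dot X).\tag{1}$$
Otherwise some $q'\ge q$ in $j(Q_\gamma)$ forces $\kappa\in j(\dot X)$. Replacing $q$ by $q'$ would give an extension of $r$ which forces $X\in U_i$.

Take a large regular $\chi$. Since $\theta^{<\kappa}<\lambda$ for $\theta<\lambda$, there is a continuous chain $\langle Y_\eta:\eta<\lambda\rangle$ of elementary submodels of $H(\chi)$, each of size $<\lambda$, with $\eta\subseteq Y_\eta$ and $Y_\eta^{<\kappa}\subseteq Y_{\eta+1}$. We take $Y_0$ to contain $R_\tau$, $r$, $\dot E$ and $\gamma_0$. By Lemma 4, there is $\beta\in S(\dot X)$ with $Y_\beta\cap\lambda=\beta$. As $\mathrm{cf}(\beta)=\kappa$, the model $Y=Y_\beta$ is closed under ${<}\kappa$-sequences.

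Build an increasing sequence $\langle r^\xi:\xi<\kappa\rangle$ of members of $R_\tau\cap Y$, with $r^0=r$. Choose $r^{\xi+1}$ to force some specific ordinal above $x_\beta(\xi)$ into $\dot E$, and to have all lengths on its support above $\max(x_\beta(\xi),\gamma_0)$. By elementarity, that ordinal can be taken below $\beta$. At limit stages, use Lemma 7 and the closure of $Y$.

The support of each $r^\xi$ is a subset of $Y$, so all its lengths are below $\beta$. Let $I$ be the union of the supports; then $|I|<\lambda$. For $i\in I$, the lengths in coordinate $i$ have supremum $\beta$. By Lemma 6(b), the master conditions in that coordinate are bounded by a $\beta$-master condition $q_i$.

Now $\dot X_\beta=\dot X$, so (1) shows that $q_i$ forces $\kappa\notin j(\dot X_\beta)$. We can therefore apply Lemma 6(a) on $[\beta,\beta+1)$ with $t(\beta)=*$. This gives a $(\beta+1)$-master condition $q_i'\ge q_i$. The condition with coordinates $\langle\beta+1,q_i'\rangle$ for $i\in I$ extends every $r^\xi$, so it forces $\beta\in\dot E$. $\square$ Lemma 9

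**Lemma 10.** *In $V_2$, exactly $\tau$ normal measures on $\kappa$ contain $D$.*

**Proof of Lemma 10:** Suppose first that $\tau\le\lambda$. For $\nu\in D$ and $a\subseteq\kappa$, put
$$e(\nu)=\{\xi<\nu:F_{\beta_\xi}(\nu)=*\},\qquad Z_a=\{\nu\in D:e(\nu)=a\cap\nu\}.$$
The choice of $r_{a_i}$ gives $j_i(e)(\kappa)=a_i$. So $Z_a\in U_i$ iff $a=a_i$. In particular, the $U_i$ are distinct.

Suppose $W$ is a normal measure which contains $D$ and differs from every $U_i$. By normality, $Z_a\in W$ for $a=\{\xi<\kappa:\{\nu\in D:\xi\in e(\nu)\}\in W\}$. This $Z_a$ belongs to at most one $U_i$. If it belongs to one, intersect it with a member of $W\setminus U_i$. In either case we obtain a set $X\in W$ which lies in no $U_i$. Choose a name $\dot X$ for $X$ as in Lemma 4. Then $S(\dot X)$ is stationary by Lemma 9 and nonstationary by Lemma 5, a contradiction.

Now suppose $\tau=\lambda^+$. Since $2^{2^\kappa}=\lambda^+$, it suffices to show that $U_i\ne U_k$ for $i\ne k$. Given a condition, choose $\beta\in S(\emptyset)$ above its lengths at $i$ and $k$. By Lemmas 3 and 6(a), we can extend it so that the entry at $(j(\beta),\kappa)$ is a star in coordinate $i$ and an ordinal in coordinate $k$. This forces $\{\nu\in D:F_\beta(\nu)=*\}\in U_i\setminus U_k$. $\square$ Lemma 10

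To finish the proof of Theorem 1, we specify $D$ and $P$. Define a continuous sequence $\langle\delta_i:i<\kappa\rangle$ with $\delta_0=\omega$. Let $\delta_{i+1}=h(\delta_i)^+$ if $\delta_i$ is inaccessible, and $\delta_{i+1}=\delta_i^+$ otherwise. Let $D$ be its range. Let $P$ be the Easton iteration which forces with $\mathbb A(\delta,h(\delta),D\cap\delta)$ at each inaccessible $\delta\in D$ and is trivial elsewhere.

By induction, $P_\delta\subseteq V_\delta$ at each such $\delta$, and the assumptions of Section 1 hold at $\delta$ after forcing with $P_\delta$. So $P$ is tame by Lemma 4. In $M$, $\kappa\in j(D)$ and the next member of $j(D)$ is above $\lambda$. This gives (I), and with Fact 2 it gives (II).

Every normal measure on $\kappa$ contains the club $D$. So Lemmas 7, 8 and 10 give clauses 1–3 in $V_2$.

Let $\delta\in D$ be inaccessible. The forcing after stage $\delta$ adds no subsets of $h(\delta)$. Hence $2^\theta=h(\delta)$ in $V_2$ for $\theta\in[\delta,h(\delta))$. Also, $D\cap\delta$ is club in $\delta$, so $\delta$ is not measurable, by the remark after Lemma 5. Any other $V$-inaccessible below $\kappa$ lies in $(\delta,h(\delta)]$ for some such $\delta$, and is no longer a strong limit cardinal. This gives clause 4 and the final assertion. $\square$ Theorem 1

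## §3 The Proofs of Theorems 2 and 3

Assume the hypotheses of Theorem 2, and let $\ell$ be a Laver function for $\kappa$. Let $D$ be the set of inaccessible $\delta<\kappa$ for which $\ell(\delta)$ is a $\delta$-suitable cardinal below the next inaccessible. Let $P$ be the Easton iteration with the following iterands at inaccessible $\delta<\kappa$, and trivial iterands elsewhere.

1. If $\delta\in D$, force with $\mathbb A(\delta,\ell(\delta),D\cap\delta)$.
2. If $\delta\notin D$, force with $\dot B_\delta*\mathrm{NR}(\omega,\delta)$. Here $\dot B_\delta=\ell(\delta)$ if $\ell(\delta)$ is a $P_\delta$-name, of rank below the next inaccessible, for a cofinality preserving poset which is essentially $\theta$-directed closed for all $\theta<\delta$. Otherwise $\dot B_\delta$ is trivial.

This iteration is tame. By Fact 4, choose a $\lambda$ supercompactness embedding $j$ with $j(\ell)(\kappa)=\lambda$, and reduce it as at the start of Section 2. Then $M$ has no inaccessibles in $(\kappa,\lambda]$, so (I) and (II) hold. Form $V_2=V[G][s][g][K]$ as before.

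In $V_2$, each $V$-inaccessible $\delta\in\kappa\setminus D$ has a non-reflecting stationary subset. A measurable cardinal has no such subset, either in the universe or in its normal ultrapowers. Therefore every measurable $\delta<\kappa$ is in $D$, and every normal measure on a cardinal $\delta\le\kappa$ contains $D\cap\delta$. The forcing after a stage $\delta\in D$ adds no subsets of $\ell(\delta)$. So the remark after Lemma 5 gives clause 4, and Lemmas 7, 8 and 10 give clauses 1–3.

The remaining step adapts Magidor's method of composing two embeddings, which is presented in [AC].

**Lemma 11.** *In $V_2$, $\kappa$ is strongly compact.*

**Proof of Lemma 11:** Let $\dot B$ be a $P$-name for $\mathbb S*\dot Q*\dot R_\tau$. Let $\theta>\lambda^{++}$ be regular with $\dot B\in H(\theta)$. Take a $\theta$ supercompactness ultrapower $k:V\to M'$ with $k(\ell)(\kappa)=\dot B$. In $M'$ there are no inaccessibles in $(\kappa,\theta^+]$, and stage $\kappa$ of $k(P)$ is $\dot B*\mathrm{NR}(\omega,\kappa)$. In particular, $k(D)\cap[\kappa,\theta]=\emptyset$.

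Let $E$ be $V_2$-generic for $\mathrm{NR}(\omega,\kappa)$. Working in $V_2[E]$, we lift $k$ to $V_2$ in four steps. The model $M'[G][s][g][K][E]$ is closed under $\theta$-sequences by Fact 1(a). At each step, the poset is $\theta^+$-strategically closed in the current target model and has at most $|k(\theta)|=\theta^+$ dense sets there. So Fact 1(b) supplies a generic through any given condition, and preserves closure under $\theta$-sequences.

- Choose any generic for the rest of $k(P)$, and lift $k$ to $V[G]$.
- The poset $k(\mathbb S)$ is $k(\kappa)$-directed closed. Choose a generic through a bound for the image of the $\mathbb S$-generic filter, and lift $k$ to $V_0$.
- Consider the matrix of height $\theta+1$ with rows $k''S$ and entry $F_\beta(\nu)$ at $(k(\beta),\nu)$. All its columns lie in $D$. It extends $k(p)$ for every $p\in g$, and its stars are inherited from these conditions. So it belongs to $k(Q)$. Choose a generic through it, and lift $k$ to $V_1$.
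- The poset $k(R_\tau)$ is $k(\kappa)$-directed closed. Choose a generic through a bound for $k''K$, and lift $k$ to $V_2$.

Derive an ultrafilter from $k''\theta$. Since $E$ was arbitrary, $V_2$ satisfies:

> $\mathrm{NR}(\omega,\kappa)$ forces that there is a fine ultrafilter on the ground model subsets of $P_\kappa(\theta)$ which is closed under intersections of ground model sequences of length $<\kappa$.

There are no inaccessibles above $\kappa$ in $V$, so $\lambda=\rho^+$ for some $\rho$, and $\rho^{<\kappa}=\rho$. In $V_2$, let $\pi:V_2\to N'$ be a $\rho$ supercompactness ultrapower. Then $N'$ is closed under ${<}\lambda$-sequences, $\pi(\kappa)>\lambda$, and $|\pi(2^\kappa)|\le\lambda^\rho=\lambda$. By Facts 1(b) and 3, $V_2$ contains an $N'$-generic filter for $\pi(\mathrm{NR}(\omega,\kappa))$.

By elementarity, $V_2$ therefore contains a fine ultrafilter $\mathcal Z$ on the subsets of $\pi(P_\kappa(\theta))$ in $N'$, closed under intersections of sequences in $N'$ of length $<\pi(\kappa)$. Then $\{Y\subseteq P_\kappa(\theta):\pi(Y)\in\mathcal Z\}$ is a fine $\kappa$-complete ultrafilter in $V_2$. This holds for arbitrarily large $\theta$. $\square$ Lemma 11

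All the assertions of Theorem 2 have now been verified. $\square$ Theorem 2

For Theorem 3 we need a cofinality preserving form of [AS, Lemma 13], which in turn modifies Laver's preparation [L].

**Lemma 12.** *Let $\mu$ be supercompact, let $\gamma<\mu$ be regular, and suppose GCH holds above some $\rho<\mu$. There is a $\gamma$-directed closed, cofinality preserving poset $L(\gamma,\mu)\subseteq V_\mu$ which forces:*

(a) *$\mu$ is supercompact, and remains so after any cofinality preserving, essentially $\mu$-directed closed forcing.*

(b) *Unboundedly many regular $\sigma<\mu$ have a non-reflecting stationary set of ordinals of cofinality $\gamma$.*

**Proof of Lemma 12:** Let $\ell$ be a Laver function for $\mu$. Define an Easton iteration $L$ of length $\mu$. Stage $\alpha$ is trivial unless all of the following hold:

- $\alpha>\max(\gamma,\rho)$ is inaccessible, and $\ell''\alpha\subseteq V_\alpha$.
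- $\ell(\alpha)=\langle\dot B,\sigma\rangle$, where $\sigma\ge\alpha$ is regular.
- $L_\alpha$ forces that $\dot B$ is $\alpha$-directed closed and that $\dot B*\mathrm{NR}(\gamma,\sigma)$ preserves cofinalities.

In that case the iterand is $\dot B*\mathrm{NR}(\gamma,\sigma)$. The iteration is tame and $\gamma$-directed closed.

For (a), pass to a dense subset, so that $\dot B$ names a $\mu$-directed closed, cofinality preserving poset, possibly trivial. Let $G*b$ be generic for $L*\dot B$, and fix $\theta\ge\mu$. Let $\sigma$ be the successor of a regular cardinal, so large that $\dot B\in H(\sigma)$ and that $2^{\theta^{<\mu}}<\sigma=2^{<\sigma}$ is forced by $L*\dot B$. Then $\mathrm{NR}(\gamma,\sigma)$ preserves cofinalities over $V[G][b]$.

Take a $2^\sigma$ supercompactness embedding $k:V\to M'$ with $k(\ell)(\mu)=\langle\dot B,\sigma\rangle$. By the closure of $M'$, stage $\mu$ of $k(L)$ is $\dot B*\mathrm{NR}(\gamma,\sigma)$. The next nontrivial stage is above $\sigma$. So the part of $k(L)$ after $L*\dot B$ is $\eta$-strategically closed for all $\eta<\sigma$. This holds in $M'[G][b]$, and hence in $V[G][b]$.

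Force with that part, and lift $k$ to $V[G]$. The set $k''b$ is in the target model, and it has a bound because $k(B)$ is $k(\mu)$-directed closed. Force with $k(B)$ above this bound, and lift $k$ to $V[G][b]$. Neither forcing adds ${<}\sigma$-sequences of ordinals. So the normal fine measure on $P_\mu(\theta)$ derived from $k''\theta$ belongs to $V[G][b]$.

For (b), we have just seen that $\mu$ is a nontrivial stage of some $k(L)$. Hence the nontrivial stages of $L$ are unbounded in $\mu$. Each such stage $\alpha$ adds the required subset to some $\sigma\ge\alpha$, and the later stages add no subsets of $\sigma$. $\square$ Lemma 12

Now assume the hypotheses of Theorem 3. Define a continuous sequence $\langle\delta_i:i<\kappa\rangle$ with $\delta_0=\omega$. Call $i$ *active* if $i$ is a limit ordinal and $\delta_i$ is inaccessible. Put $\gamma_i=h(\delta_i)^+$ if $i$ is active, and $\gamma_i=\delta_i^+$ otherwise. Let $\delta_{i+1}$ be the least supercompact cardinal above $\gamma_i$. Then $D=\{\delta_i:i<\kappa\}$ is club in $\kappa$.

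Let $P$ be the Easton iteration whose nontrivial stages are the $\delta_i$, with the following iterands.

1. If $i$ is active, force with $\mathbb A(\delta_i,h(\delta_i),D\cap\delta_i)*\dot L(\gamma_i,\delta_{i+1})$.
2. Otherwise, force with $L(\gamma_i,\delta_{i+1})$.

The forcing which precedes $L(\gamma_i,\delta_{i+1})$ has size $<\delta_{i+1}$. It preserves the supercompactness of $\delta_{i+1}$ by [LS], and it preserves GCH above its own size. So Lemma 12 applies. For active $i$ we have $P_{\delta_i}\subseteq V_{\delta_i}$, so Section 1 applies. Thus $P$ is well defined and tame.

In $M$, the index $\kappa$ is active, and the member of $j(D)$ following $\kappa$ is above $\lambda$. The part of $j(P)$ after $P*\dot{\mathbb A}(\kappa,\lambda,D)$ is essentially $(\lambda^+)^M$-directed closed, by Fact 2. Hence (I) and (II) hold. Form $V_2$ as in Section 2. Since $D$ is club, Lemmas 7, 8 and 10 show that $V_2$ has the cofinalities of $V$ and satisfies clauses 1–3.

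**Lemma 13.** *In $V_2$, every $\delta_{i+1}$ is supercompact.*

**Proof of Lemma 13:** Let $\mu=\delta_{i+1}$. The poset $P_\mu$ ends with $L(\gamma_i,\mu)$. Every later iterand is essentially $\mu$-directed closed by Lemmas 4 and 12. So is $\mathbb A(\kappa,\lambda,D)*\dot R_\tau$, by Lemmas 4 and 7. By Fact 2, the whole forcing after $P_\mu$ is essentially $\mu$-directed closed. It also preserves cofinalities, so Lemma 12(a) applies. $\square$ Lemma 13

**Lemma 14.** *In $V_2$, $\delta_i$ is not measurable for any limit $i<\kappa$, and every strongly compact cardinal below $\kappa$ is some $\delta_{i+1}$. For active $i$, $2^\theta=h(\delta_i)$ for all $\theta\in[\delta_i,h(\delta_i))$.*

**Proof of Lemma 14:** If $i$ is a limit but is not active, then $\delta_i$ is singular. If $i$ is active, the forcing after $\mathbb A(\delta_i,h(\delta_i),D\cap\delta_i)$ adds no subsets of $h(\delta_i)$. Lemma 4 then gives the stated powers. Since $D\cap\delta_i$ is club in $\delta_i$, the remark after Lemma 5 shows that $\delta_i$ is not measurable.

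The interval $(\delta_i,\gamma_i]$ contains no inaccessibles of $V_2$. The forcing after $L(\gamma_i,\delta_{i+1})$ adds no bounded subsets of $\delta_{i+1}$, so the sets of Lemma 12(b) remain stationary and non-reflecting. By Fact 3, no cardinal in $(\gamma_i,\delta_{i+1})$ is strongly compact. $\square$ Lemma 14

By Lemmas 13 and 14, the strongly compact cardinals below $\kappa$ in $V_2$ are exactly the $\delta_{i+1}$, and all of them are supercompact. Their limits below $\kappa$ are the $\delta_i$ for limit $i$. None of these is measurable, and the inaccessible ones are those with $i$ active. Since $\kappa$ is measurable, it is the least measurable limit of strongly compact cardinals. $\square$ Theorem 3

## §4 Concluding Remarks

The parameters in Theorem 3 are optimal in three respects. By Menas' theorem, the degree of supercompactness cannot be raised. There are at most $2^{2^\kappa}=\lambda^+$ normal measures on $\kappa$, so every possible number occurs. Finally, suitability excludes only impossible regular values of $2^\kappa$. If $2^\kappa=\theta^+$ and $\mathrm{cf}(\theta)<\kappa$, then $\theta$ supercompactness implies $\theta^{<\kappa}$ supercompactness, and hence $2^\kappa$ supercompactness.

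In the setting of [AS], no supercompact cardinal below $\kappa$ is a limit of supercompact cardinals, and $h(\delta)$ lies below the next supercompact cardinal after $\delta$. In that case the $\delta_{i+1}$ of Section 3 list all the supercompact cardinals of $V$ below $\kappa$, so all of them are preserved.

Our argument needs $\lambda$ to be regular, since it relies on Fodor's lemma at $\lambda$. We do not know whether a ${<}2^\kappa$ supercompact cardinal $\kappa$ can have a unique normal measure when $2^\kappa$ is singular.
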